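\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Positive entropy and periodic points]{Positive entropy and periodic points on compact K\"ahler manifolds}
\author{Claude}
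\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact K\"ahler manifold, and $f$ a surjective holomorphic self-map of $X$ of positive entropy.
We prove that $f$ has periodic points of infinitely many periods, unless an iterate of $f$ preserves a nonzero holomorphic form of odd degree.
No hyperbolicity is assumed.
On rationally connected and Calabi--Yau manifolds, almost every prime is a period.
For automorphisms of simply connected manifolds, positive entropy forces periodic points in dimension at most four, and in no higher dimension.
The proofs rest on a sharpening of Dinh's inequality and on a divisibility property of cohomology classes of maximal growth.
\end{abstract}

\subjclass[2020]{37F80, 32H50, 37C25, 14J50, 14C30}
\keywords{periodic point, entropy, dynamical degree, Hodge norm, Lefschetz formula}

\maketitle

\section{Introduction}

In this paper, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $n$, and an {\it endomorphism} of $X$ is a surjective holomorphic map $f\colon X\to X$.
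It acts on the cohomology $H^\bullet(X)=\bigoplus H^{p,q}(X)$ by the pullback $f^*$, whose transpose under Poincar\'e duality is denoted by $f_*$.
A {\it period} of $f$ is the cardinality of a periodic orbit.
We write $\rho(\cdot)$ for the spectral radius.

\subsection{A problem in holomorphic dynamics}

We begin with the invariants of $f$ that appear in our statements.

\begin{definition}[Dynamical degrees \& neutral dimension]
\label{def:sc}
For $0\le k\le n$, set
\[
\deg_k(f)\coloneqq\int_X f^*\omega^k\wedge\omega^{n-k},\qquad
\lambda_k\coloneqq\lim_{m\to\infty}\deg_k(f^m)^{1/m}=\rho(f^*|_{H^{k,k}(X)}).
\]
The sequence $\{\lambda_k\}_k$ is log-concave by the Khovanskii--Teissier inequality.
So there are unique integers $s,c\ge0$ with
\[
1=\lambda_0<\dots<\lambda_s=\dots=\lambda_{s+c}>\dots>\lambda_n\ge 1.
\]
We put $\lambda\coloneqq\lambda_s$ and call $c$ the {\it neutral dimension} of $f$.
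The map is {\it cohomologically hyperbolic} if $c=0$.
\end{definition}

\begin{remark}
The topological entropy of $f$ is $\log\lambda$, by Gromov \cite{Gromov} and Yomdin \cite{Yomdin}.
It is positive exactly when $s\ge1$.
In that case $c\le n-1$, and $c\le n-2$ if $f$ is an automorphism.
We refer to \cite{Dinh,DS} for the basic properties of the $\lambda_k$.
\end{remark}

Katok \cite{Katok} proved that a smooth diffeomorphism of a compact real surface has infinitely many periods once its entropy is positive.
Herman \cite{Herman} showed that this fails in real dimension four, where positive entropy can occur with no periodic point at all.
For holomorphic maps there is a trivial way to remove all periodic points, namely taking the product with a translation of a torus.
The problem is what happens when no such factor is available.

\begin{problem}
\label{prob}
Let $X$ be simply connected, for instance rationally connected or Calabi--Yau.
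Does every automorphism of $X$ of positive entropy have a periodic point? Does it have infinitely many periods?
\end{problem}

Here {\it Calabi--Yau} means that $X$ is simply connected, $K_X$ is trivial, and $H^{j,0}(X)=0$ for $0<j<n$.
Problem~\ref{prob} is also the existence problem underlying the question, raised in \cite[\S1.4]{Xie}, of when periodic points are Zariski dense.

\begin{remark}
\label{rmk:known}
We summarize what was known.
\begin{enumerate}[(1)]
\item The case $c=0$ has been studied extensively.
See Cantat \cite{Cantat} for $K3$ surfaces, Fakhruddin \cite{Fakhruddin} for polarized endomorphisms, and Guedj \cite{Guedj} and Dinh--Nguyen--Truong \cite{DNT} for maps of large topological degree.
Xie \cite{Xie} proved that every cohomologically hyperbolic self-map of a projective variety has Zariski dense periodic points.

\item If $X$ has no cohomology of odd degree, the topological Lefschetz formula produces infinitely many periodic points.
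In general, the contributions of even and odd cohomology may cancel.
Dinh's inequality \cite[Proposition~5.8]{Dinh}
\begin{equation}
\label{eq:Dinh}
\rho(f^*|_{H^{p,q}(X)})^2\le\lambda_p\lambda_q
\end{equation}
excludes such a cancellation only when $c=0$.

\item The holomorphic Lefschetz formula for $\mathcal O_X$ gives one fixed point on a rationally connected manifold.
It gives nothing for a map preserving the volume form of a Calabi--Yau manifold of odd dimension.
For $c>0$, we know of no earlier result in arbitrary dimension that goes further on either class of manifolds.
\end{enumerate}
\end{remark}

\subsection{Main results}

Our first theorem identifies the only possible obstruction.

\begin{theorem}
\label{thm:A}
Let $f$ be an endomorphism of $X$ of positive entropy.
Then the following statements hold.
\begin{enumerate}[{\em (1)}]
\item If $f$ has only finitely many periods, then an iterate of $f$ preserves a nonzero holomorphic $j$-form for some odd $j\le c$.

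\item Suppose that $H^{j,0}(X)=0$ for $1\le j\le c$; this holds if $X$ is rationally connected or Calabi--Yau.
Then all but $O(\log t)$ of the primes up to $t$ are periods of $f$.
\end{enumerate}
\end{theorem}

The periodic points need not be isolated.
Forms of degree three do occur as obstructions, and this leads to a complete answer to Problem~\ref{prob}.

\begin{corollary}
\label{cor}
Both questions in Problem~\ref{prob} have a positive answer if $n\le4$, and in every dimension if $X$ is rationally connected or Calabi--Yau.
For each $n\ge5$, there is a simply connected projective manifold of dimension $n$ with an automorphism of positive entropy that has no periodic point.
\end{corollary}

Let $L(f^m)$ be the topological Lefschetz number of $f^m$.
When the fixed points of $f^m$ are isolated, it counts them with multiplicity.

\begin{theorem}
\label{thm:B}
Let $f$ be an automorphism of $X$ of positive entropy.
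Then
\[
\limsup_{m\to\infty}|L(f^m)|^{1/m}=\lambda
\]
in each of the following cases:
\begin{enumerate}[{\em (1)}]
\item the Betti numbers $b_j(X)$ vanish for all odd $j\le c$;
\item $n\le4$, and $f$ preserves no nonzero holomorphic $1$-form.
\end{enumerate}
\end{theorem}

Both theorems come from the next one, which shows that fast growth on $H^{p,q}(X)$ has to originate in cohomology of lower degree.

\begin{theorem}
\label{thm:C}
Let $f$ be an endomorphism of $X$.
Then the following statements hold.
\begin{enumerate}[{\em (1)}]
\item Let $0\le r\le\min(p,q)$ and $p+q-r\le n$.
If $H^{p-r-1,q-r-1}(X)=0$, then
\begin{equation}
\label{eq:refined}
\rho(f^*|_{H^{p,q}(X)})^2\le\lambda_r\lambda_{p+q-r}.
\end{equation}

\item Suppose that $\lambda>1$.
Then $\lambda$ is a simple eigenvalue of $f^*$ on $H^{s,s}(X)$, and the only one of modulus $\lambda$.
Let $T$ be a corresponding eigenvector.
For each $j\ge0$, every generalized eigenvector of $f^*$ in $H^{s+j,s}(X)$ whose eigenvalue has modulus $\lambda$ belongs to $T\cdot H^{j,0}(X)$.
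\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(1)]
\item For $r=\min(p,q)$ the hypothesis in Theorem~\ref{thm:C}(1) is automatic, and \eqref{eq:refined} is Dinh's inequality \eqref{eq:Dinh}.
By log-concavity, the right-hand side of \eqref{eq:refined} can only decrease when $r$ decreases.

\item The simplicity of $\lambda$ is close to earlier work.
See Truong \cite{Truong} for $H^{1,1}$.
Hu \cite{Hu} proves purely exponential asymptotics for $\deg_k(f^m)$ whenever $\lambda_k^2>\lambda_{k-1}\lambda_{k+1}$, even for meromorphic maps.
The essential part of Theorem~\ref{thm:C}(2) for us is the case $j>0$.

\item We do not prove Zariski density, and it does not follow from the hypotheses of Theorem~\ref{thm:A}.
Indeed, take the product of a rational surface automorphism of positive entropy with $z\mapsto2z$ on $\bbP^1$.
\end{enumerate}
\end{remark}

\subsection{Outline}

Section~\ref{sec:Hodge} proves a uniform estimate for Hodge norms along a ray of K\"ahler classes (Proposition~\ref{prop:key}).
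Section~\ref{sec:Lef} shows that the holomorphic Lefschetz numbers of $f^m$ are polynomially bounded when $f^m$ has no new fixed point (Proposition~\ref{prop:Lef}).
In Section~\ref{sec:proofs}, we apply the first estimate to the K\"ahler forms $\omega+x(f^m)^*\omega$ with a varying weight $x$.
This proves Theorem~\ref{thm:C}, and the other results follow.

\section{Preliminaries on Hodge norms}
\label{sec:Hodge}

We use the same letter for a closed form and its cohomology class, and we omit the symbol for the cup product.

\subsection{Comparison of Hodge norms}

Let $\Omega$ be a K\"ahler form on $X$.
The {\it Hodge norm} $\|u\|_\Omega$ of $u\in H^\bullet(X)$ is the $L^2$-norm of its harmonic representative.
It is the least $L^2$-norm of a representative of $u$, and by Weil's formula for the Hodge star \cite[Proposition~1.2.31]{Huybrechts} it depends only on the class of $\Omega$.
We have
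\begin{equation}
\label{eq:CS}
\Big|\int_X uv\Big|\le\|u\|_\Omega\|v\|_\Omega .
\end{equation}
Multiplying the harmonic representative of $u$ by a smooth closed form $\varphi$ gives
\begin{equation}
\label{eq:mult}
\|\varphi u\|_\Omega\le C_n\sup_X|\varphi|_\Omega\,\|u\|_\Omega ,
\end{equation}
where $C_n$ depends only on $n$.
For product metrics, the K\"unneth isomorphism is an isometry.

\begin{lemma}
\label{lem:compare}
Let $\Omega\le\Omega'\le y\Omega$ be K\"ahler forms, and let $u\in H^{p,q}(X)$.
Then
\[
y^{-\min(p,q)}\|u\|_\Omega^2\le\|u\|_{\Omega'}^2\le y^n\|u\|_\Omega^2 .
\]
In particular, $y^{-n}\|u\|_\Omega^2\le\|u\|_{\Omega'}^2\le y^n\|u\|_\Omega^2$ for all $u\in H^\bullet(X)$.
\end{lemma}

\begin{proof}
At a point of $X$, diagonalize $\Omega'$ with respect to $\Omega$, with eigenvalues $t_i\in[1,y]$.
Passing from $\Omega$ to $\Omega'$ multiplies the $L^2$-density of $dz_I\wedge d\bar z_J$ by
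\[
\prod_{i=1}^nt_i\prod_{i\in I}t_i^{-1}\prod_{i\in J}t_i^{-1}\in\big[y^{-|I\cap J|},\,y^n\big].
\]
Now integrate, and minimize over the representatives of $u$ of type $(p,q)$.
The last assertion follows because the Hodge decomposition is orthogonal for both norms.
\end{proof}

\subsection{Variation of the K\"ahler class}

\begin{lemma}
\label{lem:convex}
Let $\beta\in H^{1,1}(X,\bR)$ and $0\ne u\in H^\bullet(X)$.
On an interval of values of $t$ for which $\Omega+t\beta$ is a K\"ahler class, we have
\[
\frac{d^2}{dt^2}\log\|u\|^2_{\Omega+t\beta}\ge-\frac{\|\beta u\|^2_{\Omega+t\beta}}{\|u\|^2_{\Omega+t\beta}} .
\]
\end{lemma}

\begin{proof}
Let $(L,H,\Lambda)$ be the Lefschetz triple of $\Omega+t\beta$.
Thus $\Lambda=L^*$, and $H=[L,\Lambda]$ acts on $H^k(X)$ by $k-n$.
We view $\beta$ as an operator, put $B\coloneqq[\beta,\Lambda]$, and denote $d/dt$ by a prime.
Since $[L,\beta]=0$ and $[H,\beta]=2\beta$, the Jacobi identity gives
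\begin{equation}
\label{eq:BL}
L'=\beta=\tfrac12[B,L].
\end{equation}
The operator $[L,\cdot\,]$ is injective on endomorphisms of degree $-2$.
Hence $\Lambda$ is smooth in $t$, and $\Lambda'$ is determined by the equation $[L,\Lambda']=-B$.
As $[L,[B,\Lambda]]=-2B$, we get
\begin{equation}
\label{eq:BLambda}
\Lambda'=\tfrac12[B,\Lambda].
\end{equation}

Let $w\coloneqq e^Le^{-\Lambda}e^L$.
By \eqref{eq:BL} and \eqref{eq:BLambda}, $w'=\frac12[B,w]$.
For the adjoint action of $\mathfrak{sl}_2$, the operator $\beta$ is zero or a highest weight vector of weight $2$, and $B$ has weight $0$ in the representation it generates.
So $wBw^{-1}=-B$, and $w'=-wB$.

Weil's formula says that on each $H^{p,q}(X)$ the Hodge star equals $w$ times a scalar depending only on $(p,q)$.
The operator $B$ is real and preserves bidegrees.
Therefore the Hodge inner product satisfies
\[
\langle u,v\rangle'=-\langle u,Bv\rangle
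\]
for fixed classes $u,v$.
In particular, $B$ is self-adjoint.
Taking adjoints in \eqref{eq:BL} and comparing with \eqref{eq:BLambda}, we find $\Lambda'=-\beta^*$, so $B'=-[\beta,\beta^*]$.
For $N\coloneqq\|u\|^2$ it follows that
\[
N'=-\langle u,Bu\rangle,\qquad N''=\|Bu\|^2+\|\beta^*u\|^2-\|\beta u\|^2 .
\]
Since $(N')^2\le N\|Bu\|^2$, we obtain $(\log N)''\ge-\|\beta u\|^2/N$.
\end{proof}

\begin{lemma}
\label{lem:slope}
For each $\epsilon>0$ there is $\delta>0$, depending only on $n$ and $\epsilon$, with the following property.
Let $\beta$ be a smooth closed $(1,1)$-form with $0\le\beta\le\Omega$, and let $u\ne0$ satisfy $\|\beta u\|_\Omega\le\delta\|u\|_\Omega$.
Then
\[
\frac{d}{dt}\Big|_{t=0}\log\|u\|^2_{\Omega+t\beta}\le\epsilon .
\]
\end{lemma}

\begin{proof}
Put $\phi(t)\coloneqq\log\|u\|^2_{\Omega+t\beta}$ and let $R>0$.
Lemma~\ref{lem:compare} gives $\phi(R)-\phi(0)\le n\log(1+R)$.
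Together with Lemma~\ref{lem:convex}, it also gives $\phi''\ge-(1+R)^{2n}\delta^2$ on $[0,R]$.
By Taylor's formula,
\[
\phi'(0)\le\frac{n\log(1+R)}{R}+\frac R2(1+R)^{2n}\delta^2 .
\]
Choose $R$ large, and then $\delta$ small.
\end{proof}

\subsection{A uniform norm estimate}

The next proposition is a variant of Schmid's norm estimate \cite[Theorem~6.6]{Schmid}.
The use of convexity, and of a tensor product to reduce to $r=1$, is adapted from the proof of that estimate by Sabbah and Schnell \cite{SabbahSchnell}.
We need constants that are independent of the ray, and we need to allow classes that are only approximately annihilated by $\beta^r$.

\begin{proposition}
\label{prop:key}
For $r\ge1$ and $\epsilon>0$, there are constants $C=C(n,r)$ and $\delta=\delta(n,r,\epsilon)>0$ with the following property.
Let $\alpha$ be a K\"ahler form and $\beta$ a smooth closed semipositive $(1,1)$-form, and write $\|\cdot\|_x\coloneqq\|\cdot\|_{\alpha+x\beta}$.
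Let $0<a\le b$ and $u\in H^\bullet(X)$.
If $\|(x\beta)^ru\|_x\le\delta\|u\|_x$ for all $x\in[a,b]$, then
\begin{equation}
\label{eq:key}
\|u\|_b^2\le C\,(b/a)^{r-1+\epsilon}\|u\|_a^2 .
\end{equation}
If $\beta^ru=0$, then \eqref{eq:key} holds with $\epsilon=0$.
\end{proposition}

\begin{proof}
We may assume that $u\ne0$.
Let $h$ be a Fubini--Study form on $\bbP^{r-1}$.
On $X\times\bbP^{r-1}$, consider $\tilde\beta\coloneqq\beta+h$, the K\"ahler forms $\alpha+x\tilde\beta$, and the class
\[
\tilde u\coloneqq\sum_{i=0}^{r-1}(-1)^i\beta^iu\otimes h^{r-1-i}.
\]
Since $h^r=0$, we have $\tilde\beta\tilde u=(-1)^{r-1}\beta^ru\otimes1$.
By scaling, $\|h^j\|^2_{xh}=c_jx^{r-1-2j}$ for constants $c_j>0$.
Hence
\[
\|\tilde u\|_x^2=x^{1-r}\sum_{i=0}^{r-1}c_{r-1-i}\|(x\beta)^iu\|_x^2,\qquad
\|x\tilde\beta\tilde u\|_x^2=c_0\,x^{1-r}\|(x\beta)^ru\|_x^2 .
\]
Because $0\le x\beta\le\alpha+x\beta$, the bound \eqref{eq:mult} shows that $\|\tilde u\|_x^2$ is comparable to $x^{1-r}\|u\|_x^2$, with constants depending only on $n$ and $r$.
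For small $\delta$, Lemma~\ref{lem:slope} thus applies to $\alpha+x\tilde\beta$, $x\tilde\beta$ and $\tilde u$.
It gives
\[
x\frac{d}{dx}\log\|\tilde u\|_x^2\le\epsilon\qquad\text{for }x\in[a,b].
\]
Integrating, we get \eqref{eq:key}.
The last assertion follows since $C$ does not depend on $\epsilon$.
\end{proof}

\section{Lefschetz numbers of iterates without new fixed points}
\label{sec:Lef}

For $0\le p\le n$, the holomorphic Lefschetz number of $f$ with coefficients in $p$-forms is
\[
L_p(f)\coloneqq\sum_{q=0}^n(-1)^q\Tr(f^*|_{H^{p,q}(X)}).
\]
Let $Y\coloneqq\Fix(f)$, viewed as a set, and let $\cE$ be the set of all eigenvalues of the maps $Df(y)$ with $y\in Y$.
The characteristic polynomial of $Df(y)$ is holomorphic on the compact analytic set $Y$, hence locally constant.
So $\cE$ is finite.

\begin{definition}
An integer $m\ge2$ is {\it non-resonant} if $|1-a^m|\ge m^{-2}$ for all $a\in\cE\setminus\{1\}$.
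\end{definition}

The goal of this section is the following bound.

\begin{proposition}
\label{prop:Lef}
There is $C>0$ such that $|L_p(f^m)|\le m^C$ for all $p$ and all sufficiently large non-resonant $m$ with $\Fix(f^m)=Y$.
\end{proposition}

For nondegenerate fixed points this can be read off from the Atiyah--Bott formula, as in the rigidity of the $\chi_y$-genus \cite{Kosniowski}.
Here $Y$ may be singular, of any dimension, and degenerate.
So we estimate an integral instead, using a quantitative form of the displacement argument of Shub and Sullivan \cite{ShubSullivan}.

\subsection{Approximate orbits of linear maps}

\begin{lemma}
\label{lem:linear}
Let $\mathcal A$ be a bounded set of $n\times n$ matrices with eigenvalues in $\cE$.
For $A\in\mathcal A$, let $P_-$ be the spectral projector for the eigenvalues of modulus at most $1$, and let $P_+\coloneqq1-P_-$.
There is $C_0>0$ with the following property.
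If $A\in\mathcal A$, $m$ is non-resonant, and $v_0,\dots,v_m\in\bC^n$ satisfy $|v_{i+1}-Av_i|\le e$ for all $i<m$, then
\begin{align}
\max_i|v_i|&\le m^{C_0}\big(|P_-v_0+P_+v_m|+e\big),\label{eq:lin1}\\
\max_i|v_i|&\le m^{C_0}\big(|v_0+\dots+v_{m-1}|+e\big).\label{eq:lin2}
\end{align}
\end{lemma}

\begin{proof}
Every $A\in\mathcal A$ is annihilated by $\prod_{a\in\cE}(z-a)^n$.
Its spectral projectors are therefore fixed polynomials in $A$, and are uniformly bounded.
So we may work in one generalized eigenspace, with eigenvalue $a$.
Below, $C$ denotes constants depending only on $\mathcal A$ and $\cE$.

Suppose that $|a|\le1$.
Then $\|A^i\|\le m^C$ for $0\le i\le m$, and $v_i=A^iv_0+O(m^Ce)$.
This gives \eqref{eq:lin1}.
Also, $\sum_{i<m}v_i=Sv_0+O(m^Ce)$ with $S=\sum_{i<m}A^i$.
The only eigenvalue of $S$ is $m$ if $a=1$, and $(1-a^m)/(1-a)$ otherwise; its modulus is at least $m^{-2}/2$.
By Cramer's rule $\|S^{-1}\|\le m^C$, and \eqref{eq:lin2} follows.

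Suppose that $|a|>1$.
Then $v_i=A^{i-m}v_m+O(m^Ce)$.
We argue in the same way with $S=\sum_{i=1}^mA^{-i}$, whose eigenvalue $(1-a^{-m})/(a-1)$ is bounded away from zero.
\end{proof}

\subsection{A neighborhood of the fixed locus}

Let $d$ denote the Riemannian distance, and let $\gamma_m\coloneqq(\mathrm{id},f^m)\colon X\to X\times X$.

\begin{lemma}
\label{lem:nbhd}
There is $C_1>0$ such that, for every sufficiently large non-resonant $m$, the set $Y$ has a closed neighborhood $U$ with the following properties:
\begin{enumerate}[{\em (1)}]
\item $d(x,f^m(x))>m^{-C_1}$ for all $x\in\partial U$;
\item the $2n$-dimensional volume of $\gamma_m(U)$ is at most $m^{C_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Y$ is empty, take $U$ empty.
Otherwise, the \L ojasiewicz inequality gives $K\ge1$ with $d(x,Y)^K\le C\,d(x,f(x))$ for all $x\in X$.
Around each $y\in Y$ we use a holomorphic chart centered at $y$, obtained by translation from a fixed finite atlas.
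The matrices $A=Df(y)$ form a bounded set $\mathcal A$.
Uniformly in $y$, for small $t$ we have
\begin{equation}
\label{eq:Taylor}
|f(z)-f(z')-A(z-z')|\le Ct\,|z-z'|\qquad\text{if }|z|,|z'|\le t .
\end{equation}

Write $x_i\coloneqq f^i(x)$.
Put $\tau\coloneqq m^{-K(C_0+3)}$ and $\sigma\coloneqq m^{-C_0-1}$, and define
\[
U\coloneqq\{x\in X: d(x_i,x_{i+1})\le\tau\text{ for all }0\le i\le m\}.
\]
If $m$ is large and $x\in U$, then $x_0,\dots,x_{m+1}$ lie within distance $\sigma$ of one point of $Y$.
Choose a $\sigma$-dense subset of $Y$ with $O(\sigma^{-2n})$ elements.
For $y$ in this subset, let $U_y$ consist of those $x\in U$ for which $x_0,\dots,x_{m+1}$ lie within distance $2\sigma$ of $y$.
These sets cover $U$.

Let $x\in U_y$ and $v_i\coloneqq x_{i+1}-x_i$.
By \eqref{eq:Taylor}, Lemma~\ref{lem:linear} applies with $e=C\sigma\max_i|v_i|$.
Since $m^{C_0}\sigma\to0$, the term with $e$ can be absorbed in the left-hand side.
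So \eqref{eq:lin2} gives
\[
\max_{0\le i\le m}|x_{i+1}-x_i|\le2m^{C_0}|x_m-x_0| .
\]
On $\partial U$ we have $\max_id(x_i,x_{i+1})=\tau$.
This proves (1).

Now let $x,x'\in U_y$ and $v_i\coloneqq x_i-x_i'$.
In the same way, \eqref{eq:lin1} shows that the linear map
\[
(x_0,x_m)\longmapsto P_-x_0+P_+x_m\in\bC^n
\]
is injective on $\gamma_m(U_y)$, with a $4m^{C_0}$-Lipschitz inverse.
Its image lies in a ball of radius $O(\sigma)$.
Hence $\vol\gamma_m(U_y)=O(m^{2nC_0}\sigma^{2n})$.
Summing over $y$ proves (2).
\end{proof}

\subsection{Proof of Proposition \ref{prop:Lef}}

Let $\Delta\subset X\times X$ be the diagonal.
Let $\delta_p$ be the component of the current $[\Delta]$ of holomorphic degree $p$ in the second factor.
It is a $\dbar$-closed $(n,n)$-current of finite mass supported on $\Delta$.
Let $\pi_p$ be its harmonic part for the product metric.
By the K\"unneth decomposition of the diagonal (see \cite[Chapter~3, \S4]{GH}),
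\[
L_p(f^m)=\pm\int_X\gamma_m^*\pi_p .
\]
Put $k_p\coloneqq-\dbar^*G\delta_p$, where $G$ is the Green operator of $X\times X$.
The operator $\dbar^*G$ is pseudodifferential of order $-1$ on a manifold of real dimension $4n$.
Hence, outside $\Delta$, the $(n,n-1)$-current $k_p$ is a smooth form with
\[
\dbar k_p=\pi_p,\qquad |k_p(x,x')|\le C\,d(x,x')^{1-4n}.
\]

Take $U$ from Lemma~\ref{lem:nbhd} and let $\varepsilon\coloneqq m^{-C_1}$.
Choose a smooth function $0\le\chi\le1$ on $X\times X$ that equals $1$ where $d\le\varepsilon/2$, vanishes where $d\ge\varepsilon$, and has derivative $O(1/\varepsilon)$.
Define $\psi$ to be $\chi\circ\gamma_m$ on $U$ and $0$ elsewhere.
By Lemma~\ref{lem:nbhd}(1), $\psi$ is smooth.
It equals $1$ near $Y=\Fix(f^m)$, so $(1-\psi)\gamma_m^*k_p$ is a smooth $(n,n-1)$-form on $X$.
Stokes' theorem applied to this form gives
\[
\int_X\gamma_m^*\pi_p=\int_U\gamma_m^*\big(\chi\pi_p+\dbar\chi\wedge k_p\big).
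\]
The form in parentheses is $O(\varepsilon^{-4n})$.
Lemma~\ref{lem:nbhd}(2) now bounds the right-hand side by a fixed power of $m$. \qed

\section{Proofs of main results}
\label{sec:proofs}

\subsection{Some auxiliary results}

For $m\ge1$ and $x>0$, put
\[
\omega_m\coloneqq(f^m)^*\omega,\qquad\Omega_x\coloneqq\omega+x\omega_m,\qquad\|\cdot\|_x\coloneqq\|\cdot\|_{\Omega_x}.
\]
The form $\omega_m$ is semipositive, so $\Omega_x$ is K\"ahler.
We set
\[
V(x)\coloneqq\int_X\Omega_x^n=\sum_{k=0}^n\binom nkx^k\deg_k(f^m).
\]
The dependence on $m$ is left implicit.
We write $A\preceq B$ if $A\le e^{o(m)}B$ as $m\to\infty$, uniformly in $x$ in the range considered.
For example, $V(x)\preceq\max_kx^k\lambda_k^m$.

\begin{lemma}
\label{lem:basic}
Let $\eta\in H^\bullet(X)$ and $\xi\in H^{p,q}(X)$.
There is $C>0$ such that for all $m$, $x$ and all $v\in H^\bullet(X)$,
\[
\|\eta v\|_x^2\le C\|v\|_x^2,\qquad\|\eta\|_x^2\le CV(x),\qquad\|(f^m)^*\xi\|_x^2\le Cx^{-p-q}V(x).
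\]
\end{lemma}

\begin{proof}
Fix smooth representatives of $\eta$ and $\xi$.
Since $\Omega_x\ge\omega$, we have $|\eta|_{\Omega_x}\le\sup|\eta|_\omega$.
Since $\Omega_x\ge(f^m)^*(x\omega)$, we have $|(f^m)^*\xi|^2_{\Omega_x}\le x^{-p-q}\sup|\xi|_\omega^2$.
Now use \eqref{eq:mult} and $\|1\|_x^2=V(x)/n!$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
We choose weights that make a prescribed term of a log-concave sequence maximal, as in Hu--Truong \cite[\S4.1]{HT}.
Put $a_k\coloneqq\lambda_k/\lambda_{k+1}$ for $k<n$, and $a_n\coloneqq a_{n-1}$.
Then $a_0\le\dots\le a_n$ and $\max_ja_k^j\lambda_j=a_k^k\lambda_k$.
Let $k\coloneqq p+q-r\ge r$, $x\coloneqq a_r^m$ and $y\coloneqq a_k^m$.
Thus $x\le y$, and
\[
x^{-r}V(x)\preceq\lambda_r^m,\qquad y^{-k}V(y)\preceq\lambda_k^m .
\]

Let $\theta$ be an eigenvalue of $f^*$ on $H^{p,q}(X)$.
Choose $\eta\in H^{n-p,n-q}(X)$ with $f_*\eta=\theta\eta$, and $\xi\in H^{p,q}(X)$ with $\int_X\xi\eta=1$.
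The class $\omega_m^{r+1}\eta$ lies in the dual of $H^{p-r-1,q-r-1}(X)$, so it vanishes.
By Proposition~\ref{prop:key}, $\|\eta\|_y^2\le C(y/x)^r\|\eta\|_x^2$.
From \eqref{eq:CS} and Lemma~\ref{lem:basic} we get
\[
|\theta|^{2m}\le\|(f^m)^*\xi\|_y^2\,\|\eta\|_y^2\le C\,y^{-p-q}V(y)\,(y/x)^rV(x)\preceq(\lambda_k\lambda_r)^m .
\]
Taking $m$-th roots proves \eqref{eq:refined}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
Put $\mu\coloneqq\lambda_s/\lambda_{s-1}>1$.
Throughout this proof, $x$ ranges over $[\mu^{-m},1]$.
We have $\lambda_k\le\lambda$ for $k\ge s$, and $\lambda_k\le\lambda\mu^{k-s}$ for $k\le s$ by log-concavity.
Hence
\begin{equation}
\label{eq:V}
V(x)\preceq x^s\lambda^m .
\end{equation}
Let $T\in H^{s,s}(X)$ be any eigenvector of $f^*$ whose eigenvalue $\theta_0$ has modulus $\lambda$.
Let $D(x)$ be the distance from $\omega_m^s$ to the line $\bC T$ in the norm $\|\cdot\|_x$.

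\medskip\noindent
{\it Step 1. We have $D(x)^2\preceq x^{1-s}\lambda^m$.}

Consider the antisymmetric class
\[
w\coloneqq T\otimes\omega_m^s-\omega_m^s\otimes T
\]
on $X\times X$, which we endow with the product of two copies of $\Omega_x$.
Then $\|w\|_x^2=2\|T\|_x^2D(x)^2$.
By Lemma~\ref{lem:basic} and \eqref{eq:V},
\[
\|T\|_1^2=\lambda^{-2m}\|(f^m)^*T\|_1^2\preceq\lambda^{-m},\qquad\|\omega_m^s\|_1^2\preceq\lambda^m .
\]
Hence $\|w\|_1^2\preceq1$.

Fix $x$ and let $v\coloneqq*\bar w$, the star being taken for the metric with parameter $x$.
This is an antisymmetric element of $H^{n-s,n-s}(X)^{\otimes2}$, with $\|v\|_x=\|w\|_x$ and $\int wv=\|w\|_x^2$.
Let $\beta\coloneqq\omega_m\otimes1+1\otimes\omega_m$.
For degree reasons,
\[
\beta^{2s}v=\binom{2s}{s}(\omega_m^s\otimes\omega_m^s)\,v .
\]
This is an antisymmetric tensor over the one-dimensional space $H^{n,n}(X)$, so it is zero.
Proposition~\ref{prop:key} on $X\times X$ therefore gives $\|v\|_1^2\le Cx^{1-2s}\|v\|_x^2$.
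By \eqref{eq:CS},
\[
\|w\|_x^4\le\|w\|_1^2\,\|v\|_1^2\le Cx^{1-2s}\|w\|_1^2\,\|w\|_x^2 ,
\]
so $\|w\|_x^2\preceq x^{1-2s}$.
Finally, fix a class $\eta_0$ with $\int_XT\eta_0=1$.
Then $\|T\|_x^{-2}\le\|\eta_0\|_x^2\preceq x^s\lambda^m$, and Step~1 follows.

\medskip\noindent
{\it Step 2. Let $\eta\in H^{n-s-j,n-s}(X)$ be an eigenvector of $f_*$ whose eigenvalue has modulus $\lambda$. Then $T\eta\ne0$.}

Choose $\xi\in H^{s+j,s}(X)$ with $\int_X\xi\eta=1$.
Since $\Omega_x\le\Omega_1\le x^{-1}\Omega_x$, Lemmas~\ref{lem:compare} and \ref{lem:basic} give
\[
\|(f^m)^*\xi\|_x^2\le x^{-s}\|(f^m)^*\xi\|_1^2\preceq x^{-s}\lambda^m .
\]
On the other hand, $\lambda^{2m}\le\|(f^m)^*\xi\|_x^2\|\eta\|_x^2$ by \eqref{eq:CS}.
Combined with Lemma~\ref{lem:basic} and \eqref{eq:V}, this determines the size of $\eta$:
\begin{equation}
\label{eq:size}
x^s\lambda^m\preceq\|\eta\|_x^2\preceq x^s\lambda^m .
\end{equation}

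Suppose that $T\eta=0$.
Then $\omega_m^s\eta=(\omega_m^s-zT)\eta$ for every $z\in\bC$.
By Lemma~\ref{lem:basic}, Step~1 and \eqref{eq:size},
\[
\|(x\omega_m)^s\eta\|_x^2\le Cx^{2s}D(x)^2\preceq x^{s+1}\lambda^m\preceq x\,\|\eta\|_x^2 .
\]
Put $a\coloneqq\mu^{-m}$ and $b\coloneqq\mu^{-m/2}$.
On $[a,b]$ the factor $x$ is exponentially small.
So for large $m$, Proposition~\ref{prop:key} applies to $\eta$ on this interval, with $r=s$ and $\epsilon=1/2$.
It gives $\|\eta\|_b^2\le C(b/a)^{s-1/2}\|\eta\|_a^2$.
In view of \eqref{eq:size}, this says that $\mu^{m/4}=(b/a)^{1/2}\preceq1$, which is false.

\medskip\noindent
{\it Step 3. Conclusion.}

The subspace $W\coloneqq T\cdot H^{j,0}(X)$ of $H^{s+j,s}(X)$ is stable under $f^*$.
Suppose that $f^*$ has an eigenvalue of modulus $\lambda$ on the quotient by $W$.
Then $f_*$ has an eigenvector $\eta$ with this eigenvalue in the annihilator of $W$.
The class $T\eta\in H^{n-j,n}(X)$ pairs trivially with $H^{j,0}(X)$, so it is zero.
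This contradicts Step~2.
Hence $W$ contains all generalized eigenvectors for eigenvalues of modulus $\lambda$.

For $j=0$, this shows that $\theta_0$ is simple and is the only eigenvalue of modulus $\lambda$ on $H^{s,s}(X)$.
Thus $\deg_s(f^m)=A\theta_0^m+O(\nu^m)$ for some $A\in\bC$ and $\nu<\lambda$.
Since $\deg_s(f^m)$ is positive and has growth rate $\lambda$, we get $A\ne0$ and $\theta_0=\lambda$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}

By \eqref{eq:Dinh}, all eigenvalues of $f^*$ have modulus at most $\lambda$, and modulus $\lambda$ can occur on $H^{p,q}(X)$ only if $s\le p,q\le s+c$.
The action of $f^*$ on $T\cdot H^{j,0}(X)$ is a quotient of that of $\lambda f^*$ on $H^{j,0}(X)$.
So Theorem~\ref{thm:C}(2) and complex conjugation give the following fact.
\begin{itemize}
\item[$(*)$] If $\lambda$ is an eigenvalue of $f^*$ on $H^{s+j,s}(X)$ or on $H^{s,s+j}(X)$, then $f$ preserves a nonzero holomorphic $j$-form.
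\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
Replacing $f$ by an iterate does not change $s$ and $c$.
So we may assume that $\Fix(f^m)=\Fix(f)$ for all $m\ge1$, and that $\cE$ contains no root of unity other than $1$.
By Weyl's equidistribution theorem, the non-resonant integers then have density one.

The sequence $\lambda^{-m}L_s(f^m)$ is bounded.
By Proposition~\ref{prop:Lef}, it tends to zero along the non-resonant integers.
Hence its Ces\`aro means tend to zero.
On the other hand, these means converge to $\sum_q(-1)^qe_q$, where $e_q$ is the algebraic multiplicity of $\lambda$ as an eigenvalue on $H^{s,q}(X)$.
We have $e_s=1$, and $e_q=0$ unless $s\le q\le s+c$.
So $e_{s+j}>0$ for some odd $j\le c$, and $(*)$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
Rationally connected manifolds have no holomorphic forms of positive degree, and $c\le n-1$.
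So the hypothesis holds in the two cases mentioned.

Under the hypothesis, Theorem~\ref{thm:C}(2) shows that $\lambda$ is a simple eigenvalue on $\bigoplus_qH^{s,q}(X)$ and that all other eigenvalues have smaller modulus.
Hence $|L_s(f^m)|\sim\lambda^m$.
If a prime $m$ is not a period, then $\Fix(f^m)=\Fix(f)$.
By Proposition~\ref{prop:Lef}, every large such prime is resonant.

It remains to count the primes $m\le t$ with $|1-a^m|<m^{-2}$, for a fixed $a\ne1$.
There are only finitely many if $|a|\ne1$.
If $a=e^{2\pi i\vartheta}$ with $0<\vartheta<1$, the inequality gives an integer $l$ with $|\vartheta-l/m|<m^{-3}/4$.
For large $m$ we have $0<l<m$, so $l/m$ is in lowest terms.
By Legendre's theorem, it is a convergent of the continued fraction of $\vartheta$.
Only $O(\log t)$ convergents have denominator at most $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The upper limit is at most $\lambda$; suppose that it is smaller.
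Taking Ces\`aro means of $\lambda^{-m}L(f^m)$, we see that $\lambda$ has the same multiplicity on even and on odd cohomology.
So it is an eigenvalue on some $H^{s+a,s+b}(X)$ with $0\le a,b\le c$ and $a+b$ odd.

The inverse of $f$ has the same $\lambda$ and $c$, and its index $s$ is $n-s-c$.
Since $f_*=(f^{-1})^*$, replacing $f$ by $f^{-1}$ replaces $(a,b)$ by $(c-a,c-b)$.
We may thus assume that $a+b\le c$.

In case (1), $H^{a,b}(X)=0$.
Note that $s+a+b+1\le s+c+1\le n$.
Theorem~\ref{thm:C}(1) with $r=s-1$ gives $\lambda^2\le\lambda_{s-1}\lambda_{s+a+b+1}<\lambda^2$, a contradiction.
In case (2), we have $c\le2$ and so $a+b=1$.
Then $(*)$ produces an invariant $1$-form, which is again a contradiction.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

The rationally connected and Calabi--Yau cases follow from Theorem~\ref{thm:A}(2).
If $n\le4$, then $c\le2$.
A simply connected $X$ has no nonzero holomorphic $1$-form, so Theorem~\ref{thm:A}(1) applies.

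For the examples we use Schoen's threefolds.
Let $\pi\colon S\to\bbP^1$ be the rational elliptic surface given by a general pencil of plane cubics.
Translation by a section of infinite order defines an automorphism $\tau$ of $S$ over $\bbP^1$.
Let $\Sigma\subset\bbP^1$ be the set of points over which the fiber is singular or the section takes a torsion value.
This set is countable, and $\tau$ has no periodic point over its complement.

Choose $h\in\mathrm{PGL}_2(\bC)$ with $h(\Sigma)\cap\Sigma=\emptyset$, and let $Z$ be the fiber product of $\pi$ and $h\circ\pi$.
The two fibrations have no common critical value, so $Z$ is a smooth projective threefold; it is simply connected \cite{Schoen}.
The automorphism $(\tau,\tau)$ of $Z$ has no periodic point, since such a point would lie over $h(\Sigma)\cap\Sigma$.

Let $g$ be an automorphism of positive entropy of a projective $K3$ surface $K$.
For instance, take the Kummer surface of the square of an elliptic curve, with $g$ induced by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$.
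For $n\ge5$, the automorphism $g\times(\tau,\tau)\times\mathrm{id}$ of $K\times Z\times\bbP^{n-5}$ has positive entropy and no periodic point. \qed

\end{document}
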